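\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
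\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\overline{\cC}}\newcommand{\bD}{\overline{\cD}}
\newcommand{\PR}{\mathrm{Pr}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}\newcommand{\del}{\mathbf\Delta}
\newcommand{\Br}{\mathsf{Br}}\newcommand{\Up}{\mathsf{Up}}
\newcommand{\ot}{\mathbin{\vec\otimes}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Corr}{Corr}\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PSh}{PSh}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gl}{Gl}\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

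\title{Local compactification of six-functor formalisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the construction of the six operations by Deligne and
by Liu and Zheng. Every presentable stable six-functor formalism on an
ordinary category with finite limits embeds fully faithfully, compatibly with
all six operations, in one obtained by gluing left and right adjoints of
pullback functors and then applying descent. Under K\"unneth and rigidity
hypotheses no enlargement is needed. The main step is a local Nagata
compactification theorem for tensor $\infty$-categories, with no
separatedness assumption. We also show that the descent step cannot be
omitted.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Deligne \cite{SGA4} defined cohomology with proper support by choosing a
compactification $f=p\circ j$ and putting $f_!=p_*j_\sharp$, where $p_*$ is
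right adjoint to $p^*$ and $j_\sharp$ is left adjoint to $j^*$. Liu and Zheng
made this definition homotopy coherent \cite{LZ}, and then extended it to
Artin stacks by descent \cite{LZ1}. These two steps have become the standard
way to construct the six operations. The axiomatic notion of a six-functor
formalism \cite{Mann,Sch,HM}, on the other hand, mentions neither
compactifications nor atlases. There the functors $f_!$ are additional data,
and the axioms do not relate them to any adjoint of a pullback functor. In
this article we ask whether the two steps account for all the structures
allowed by the axioms.

Let $\PR$ be the symmetric monoidal $\infty$-category of presentable stable
$\infty$-categories and colimit-preserving functors. A \emph{$2$-ring} is a
commutative algebra in $\PR$. Let $\cC$ be a small $\infty$-category with
finite limits and let $\Corr(\cC)$ be its $\infty$-category of
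correspondences. A \emph{formalism} on $\cC$ is a lax symmetric monoidal
functor
\[\cD\colon\Corr(\cC)\to\PR.\]
It has an underlying functor $\cD^*\colon\cC^\op\to\CAlg(\PR)$, and it
provides $f^*,f_*,f_!,f^!$ for every morphism $f$ of $\cC$. (If $f_!$ is given
only for $f$ in an admissible class $E$, one obtains a formalism in this sense
on the category of $E$-morphisms to any fixed base.) The two steps are the
following.

\emph{Gluing.} Let $\bC$ have finite limits, and let $I,P$ be admissible
classes of morphisms such that every morphism is of the form $p\circ j$ with
$j\in I$, $p\in P$, and every morphism in $I\cap P$ is truncated. Let
$\bD^*\colon\bC^\op\to\CAlg(\PR)$ be a functor with adjoints $j_\sharp$ for
$j\in I$ and $p_*$ for $p\in P$ which preserve colimits, satisfy base change
and the projection formula, and commute with each other along Cartesian
squares. Then $\bD^*$ extends to a formalism $\bD$ with $(pj)_!=p_*j_\sharp$
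(\cite[Theorem 5.4]{LZ}, \cite[Proposition A.5.10]{Mann}, \cite{CLL}). We call
such a formalism \emph{glued}.

\emph{Descent.} A formalism $\bD$ on $\bC$ extends to the $\infty$-category
$\PSh(\bC)$ of presheaves of spaces, with $f_!$ defined for a class of
\emph{$!$-able} morphisms that is local on the source and on the target
\cite[Theorem 3.4.11]{HM}. We recall the precise statement in Section
\ref{5ss}.

We say that a formalism $\cD$ on $\cC$ is \emph{obtained by gluing and
descent} if there exist a glued formalism $\bD$ on some $\bC$, a left exact
functor $h\colon\cC\to\PSh(\bC)$ carrying every morphism to a $!$-able
morphism, and an equivalence of formalisms $\cD\simeq\bD\circ h$. Our main
result is the following.

\begin{theorem}\label{0th:main}
Let $\cD$ be a formalism on an ordinary category $\cC$ with finite limits.
There exist a formalism $\cD'$ on $\cC$ obtained by gluing and descent, and a
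morphism $\cD\to\cD'$ which is fully faithful at every object of $\cC$ and
commutes with all six operations.
\end{theorem}

No topology on $\cC$ is given, and $\cD$ is not assumed to satisfy descent,
excision or any finiteness condition.

We say that $\cD$ is \emph{K\"unneth} if $\cD^*$ carries Cartesian squares to
pushouts of $2$-rings. We call a $2$-ring \emph{rigid} if it is compactly
generated and its compact objects are exactly its dualizable objects. A
\emph{localization} is a map of $2$-rings with fully faithful right adjoint.

\begin{theorem}\label{0th:kunneth}
Let $\cC$ be an $\infty$-category with finite limits in which every morphism
is truncated. Let $\cD$ be a K\"unneth formalism on $\cC$ such that $\cD(*)$
is a localization of a rigid $2$-ring. Then $\cD$ itself is obtained by gluing
and descent.
\end{theorem}

Both theorems rest on a compactification theorem for $2$-rings. Put
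$\cG=\CAlg(\PR)^\op$, and write $\cO(X)$ for the $2$-ring corresponding to
$X\in\cG$. A morphism $f\colon X\to Y$ of $\cG$ is \emph{locally compact} if
$\cO(X)$ is a dualizable $\cO(Y)$-module and the same holds for all iterated
diagonals of $f$. Every morphism arising in a K\"unneth formalism is locally
compact. \emph{\'Etale} and \emph{proper} morphisms are defined in the same
way, asking instead for a linear left, respectively right, adjoint of $f^*$.
We call $f$ a \emph{split cover} if $f^*$ has an $\cO(Y)$-linear retraction.

\begin{theorem}[Local compactification]\label{0th:nagata}
Let $Y\to K'$ be a morphism of $\cG$ exhibiting $\cO(Y)$ as a localization of
a rigid $2$-ring $\cO(K')$. For every locally compact morphism
$f\colon X\to Y$, there exist a morphism $K\to K'$ with $\cO(K)$ rigid and a
commutative square
\[\xymatrix{U\ar[r]^-j\ar[d]_u&K\times_{K'}Y\ar[d]^p\\ X\ar[r]^f&Y}\]
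in which $u$ is a split cover, $j$ is \'etale, and the projection $p$ is
proper.
\end{theorem}

The descent step is necessary. We show in Proposition \ref{6pr:sharp} that
\'etale sheaves on possibly non-separated schemes do not embed in any glued
formalism, however the category of schemes is enlarged.

Let us compare these results with earlier work. Dauser and Kuijper \cite{DK}
and Cnossen, Lenz and Linskens \cite{CLL} characterize glued formalisms when
the classes $I$, $P$ and the factorizations are given. Carmeli, Kapon and
Nissan \cite{CKN} study \'etale and proper morphisms in the absence of
factorizations, and remark that formalisms produced by descent do not appear
to be glued. The closest result is due to Ramzi \cite{R2}: a locally rigid
algebra is a completion of an algebra that is rigid in the sense of Gaitsgory
and Rozenblyum. This compactifies locally compact morphisms whose diagonal is
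proper, without passing to a cover. Theorem \ref{0th:nagata} does not require
the diagonal, or any iterated diagonal, to be proper. Scholze and Stefanich
\cite{SS} obtain $f_!$ from the ambidexterity of categories of modules, with
no compactification; see \cite{ALRS} for an application. We use their idea in
Lemma \ref{5le:unique}. Our method does not treat formalisms on higher
categories that fail to be K\"unneth.

The proof of Theorem \ref{0th:nagata} is modeled on a topological picture.
Let $X$ be locally compact and locally Hausdorff, and let $K$ be the compact
Hausdorff space of ultrafilters on $X$. The limits of an ultrafilter form a
discrete set, and the space of pairs consisting of an ultrafilter and one of
its limits covers $X$. For $2$-rings, a family of ultrafilters is replaced by
an exact symmetric monoidal functor $\cO(X)\to\cO(K)$ that need not preserve
colimits. We first construct such a family, with $\cO(K)$ rigid, which is
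large enough to give a cover. We then prove that its space of limits is
\'etale over $K$. Both steps use an analogue for $2$-rings of Deligne's
oriented product of topoi \cite{Ill}, and of a theorem of Pitts on comma
squares of topoi (see \cite{BF}).

Section \ref{1ss} fixes the setting. Oriented tensor products are constructed
in Section \ref{2ss}, and are used in Section \ref{3ss} to enlarge formalisms
and $2$-rings. Theorem \ref{0th:nagata} is proved in Section \ref{4ss}, and
Theorems \ref{0th:main} and \ref{0th:kunneth} in Section \ref{5ss}. Section
\ref{6ss} contains the counterexample.

\subsection*{Conventions}

A class of morphisms is \emph{admissible} if it contains the equivalences and
is stable under composition, pullback and taking diagonals
\cite[Remark 3.19]{LZ}. Linear functors preserve colimits. We write
$\cP(J)=\Fun(J^\op,\Sp)$. For an uncountable regular cardinal $\kappa$, we let
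$\PR_\kappa\subseteq\PR$ be the subcategory of $\kappa$-compactly generated
$\infty$-categories and functors preserving $\kappa$-compact objects. It is
presentable, and the inclusion preserves colimits and tensor products. Every
small diagram of $2$-rings lies in $\CAlg(\PR_\kappa)$ for large $\kappa$.

\section{Algebras in presentable $\infty$-categories}\label{1ss}

In this section, we set up a language that covers $2$-rings and formalisms at
the same time.

Let $Q$ be a small symmetric monoidal $\infty$-category, and endow
$\cV=\Fun(Q,\PR)$ with Day convolution. An \emph{algebra} is a commutative
algebra in $\cV$, or equivalently a lax symmetric monoidal functor
\cite[Section 2.2.6]{HA}. For $Q=*$ this is a $2$-ring, and for
$Q=\Corr(\cC)$ it is a formalism. We let $H_X\in\cV$ corepresent evaluation at
$X$, so that $H_X\otimes H_Y\simeq H_{X\otimes Y}$. If $N$ is a module over an
algebra $A$, an \emph{object of $N$} is an object of some $N(X)$, and we write
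$\boxtimes\colon A(X)\times N(Y)\to N(X\otimes Y)$ for the action.

Colimits of modules are computed objectwise. For a small $\infty$-category
$J$ we put $N^J=\Fun(J,N(-))$, and we let $J\otimes-$ be the left adjoint of
$(-)^J$. The maps $M\to N^{[n]}$ are the $n$-simplices of an $\infty$-category
$\Fun_A(M,N)$. Adjoints of module maps are taken in the resulting
$(\infty,2)$-category. In particular they are linear, and they are preserved
by base change.

\begin{remark}\label{1re:adjoint}
A module map $\phi\colon M\to M'$ has a left adjoint $\phi_\sharp$ if and only
if the functors $-\circ\phi\colon\Fun_A(M',N)\to\Fun_A(M,N)$ have right
adjoints that commute with composition by all maps $N\to N'$. These right
adjoints are then $-\circ\phi_\sharp$. This is the usual description of an
adjoint as an absolute Kan extension.
\end{remark}

\begin{definition}
A map of algebras $\iota\colon A\to B$ is \emph{acyclic} if, as a map of
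$A$-modules, it has a left adjoint $r$ with invertible counit
$r\iota\to\id$.
\end{definition}

By linearity, it is enough that $r(\one)\to\one$ be invertible. An acyclic map
is objectwise fully faithful.

\begin{lemma}\label{1le:acyclic}
\leavevmode
\begin{enumerate}
\item Acyclic maps are stable under base change and transfinite composition.
\item Let $A\to B$ be acyclic with left adjoint $r$. Let $\Sigma$ be a set of
objects of $B$ such that $r(b\boxtimes z)=0$ for all $z\in\Sigma$ and all
objects $b$ of $B$. Then the quotient $B/\Sigma$ by the ideal generated by
$\Sigma$ is a $B$-algebra, and $A\to B/\Sigma$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only limit ordinals need an argument. Let
$A_\lambda=\colim_{\alpha<\lambda}A_\alpha$, with $A_0=A$ and all transition
maps acyclic, and let $r_\alpha\colon A_\alpha\to A$ be the left adjoints.
Given a module map $n\colon A\to N$, let $\cK_\alpha$ be the $\infty$-category
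of pairs $(\psi\in\Fun_A(A_\alpha,N),\ \psi|_A\to n)$. For $\alpha<\lambda$ it
has the final object $nr_\alpha$, whose structure map is invertible. These
final objects are preserved by restriction, because the transition maps are
acyclic. Hence $\cK_\lambda=\lim_\alpha\cK_\alpha$ has a final object with
invertible structure map, compatible with maps $N\to N'$. We conclude by
Remark \ref{1re:adjoint}.

(2) An object $z\in B(X_z)$ defines a map $B\otimes H_{X_z}\to B$, and
$B/\Sigma$ is the cofiber of the sum of these maps. They become zero after
tensoring with $B/\Sigma$, and the cofiber of a zero map of modules is its
target. Thus $B\to B/\Sigma$ is an idempotent object of $\Mod_B$, and so an
algebra \cite[Proposition 4.8.2.9]{HA}. Moreover $\Fun_A(B/\Sigma,N)$ is the
full subcategory of $\Fun_A(B,N)$ of maps killing all $b\boxtimes z$. It
contains every $nr$, so Remark \ref{1re:adjoint} applies again.
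\end{proof}

We now turn to $\cG$. We call $K\in\cG$ \emph{rigid} if $\cO(K)$ is rigid. We
call $Y\to K$ an \emph{embedding} if $\cO(K)\to\cO(Y)$ is a localization. A
map of $2$-rings factors through a localization if and only if it kills the
kernel, and then it does so uniquely. In particular embeddings are
monomorphisms.

\begin{lemma}\label{1le:geometry}
\leavevmode
\begin{enumerate}
\item The classes of locally compact, of \'etale, and of proper morphisms are
admissible.
\item \'Etale morphisms are locally compact. If $\cD$ is a K\"unneth
formalism, then $\cD^*$ carries every morphism to a locally compact morphism.
\item Rigid objects are stable under finite limits, and every morphism between
rigid objects is proper.
\item Split covers are stable under pullback. If $U\to X$ is a split cover
with \v Cech nerve $U^{\bullet+1}_X$, then
$\cO(X)\simeq\lim_\del\cO(U^{\bullet+1}_X)$.
\end{enumerate}
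\end{lemma}

\begin{proof}
(1) Dualizability and the existence of a linear left or right adjoint are
stable under composition and pullback. The diagonal of $gf$ is a composite of
the diagonal of $f$ and a pullback of the diagonal of $g$. The claim follows
by induction.

(2) Let $\Delta$ be the diagonal of $f\colon X\to Y$. The maps
$f_\sharp\Delta^*$ and $\Delta_\sharp f^*$ exhibit $\cO(X)$ as self-dual over
$\cO(Y)$. Indeed, by linearity of $\Delta_\sharp$, the two triangle composites
are $\mathrm{pr}_{1\sharp}\Delta_\sharp$ and
$\mathrm{pr}_{2\sharp}\Delta_\sharp$, which are identities. For a K\"unneth
formalism, use $f_!$ and $\Delta_!$ instead. The same applies to the iterated
diagonals.

(3) Maps between rigid $2$-rings preserve compact objects. So a finite colimit
of rigid $2$-rings has compact unit and is generated by compact dualizable
objects. For the same reason the right adjoint of such a map preserves
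colimits. It is linear, since the projection formula holds for dualizable
objects. The diagonals are again morphisms between rigid objects.

(4) The first assertion is clear. The augmented cosimplicial $\cO(X)$-module
$\cO(U^{\bullet+1}_X)$ is a retract of its tensor product with $\cO(U)$, which
is split.
\end{proof}

\section{Oriented tensor products}\label{2ss}

In this section, we construct the algebra obtained by freely adjoining a
monoidal natural transformation. A \emph{transformation} between two
$A$-algebra maps $E\to T$ is an $A$-algebra map $E\to T^{[1]}$ with the given
source and target.

\begin{theorem}\label{2th:oriented}
Let $B\xleftarrow{i}E\xrightarrow{\xi}R$ be maps of algebras over an algebra
$A$.
\begin{enumerate}
\item There is an initial $R$-algebra $j\colon R\to B\ot_ER$ equipped with an
$A$-algebra map $x\colon B\to B\ot_ER$ and a transformation
$\tau\colon xi\to j\xi$.
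\item If $i$ has an $A$-linear left adjoint $i_\sharp$, then $j$ has an
$R$-linear left adjoint $j_\sharp$. For every object $e$ of $E$, the morphism
$j_\sharp xie\to\xi e$ adjoint to $\tau_e$ is identified with the image under
$\xi$ of the counit $i_\sharp ie\to e$.
\end{enumerate}
\end{theorem}

For a simplicial $R$-module $C$ we put
\[|C|=\int^{[n]\in\del}[n]\otimes C_n.\]
This is the analogue for modules of the diagonal $\delta_2^*$ of \cite{LZ}.
The functor $|-|$ is left adjoint to the lax symmetric monoidal functor
$N\mapsto N^{[\bullet]}$.

\begin{lemma}\label{2le:monoidal}
The resulting oplax symmetric monoidal structure on $|-|$ is strong.
\end{lemma}

\begin{proof}
For a simplicial set $S$ and a module $M$, the realization of $S\cdot M$ is
$J\otimes M$, where $J$ is the $\infty$-category generated by $S$. In
particular the unit is preserved. Both sides of
$|C\otimes C'|\to|C|\otimes|C'|$ preserve colimits in each variable, so we may
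take $C=\Delta^m\cdot M$ and $C'=\Delta^n\cdot M'$. The claim then holds
because $\Delta^m\times\Delta^n$ is the nerve of $[m]\times[n]$.
\end{proof}

Call a map $\alpha\colon[m]\to[n]$ \emph{final} if $\alpha(m)=n$.

\begin{lemma}\label{2le:adjoint}
Let $\phi\colon C\to C'$ be a map of simplicial $R$-modules. Assume that each
$\phi_n$ has a left adjoint, and that these adjoints commute with $\alpha^*$
for every final $\alpha$. Then $|\phi|$ has a left adjoint, which is
compatible with $\phi_{0\sharp}$ via $C_0\to|C|$ and $C'_0\to|C'|$.
\end{lemma}

\begin{proof}
Fix a module $N$. Put $\cF^n=\Fun_R(C_n,N)$, and let $\cF\to\del$ be the
corresponding coCartesian fibration. By definition, $\Fun_R(|C|,N)$ is the
$\infty$-category of cosimplicial functors $[n]\to\cF^n$. Sections of
$\cF\to\del$ are the same as cosimplicial functors $\del_{/[n]}\to\cF^n$, by
the description of free fibrations \cite[Theorem 4.5]{GHN}. The functor
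$\del_{/[n]}\to[n]$, $\alpha\mapsto\alpha(m)$, inverts final maps. It has the
fully faithful right adjoint $k\mapsto([k]\subseteq[n])$, and the unit maps
are final. So it is the localization at the final maps. Thus $\Fun_R(|C|,N)$
is the $\infty$-category of sections of $\cF\to\del$ that carry final maps to
coCartesian edges. The same holds for $C'$.

Composition with $\phi$ is a functor $\cF'\to\cF$ which preserves coCartesian
edges and has the fiberwise right adjoints $-\circ\phi_{n\sharp}$. By the dual
of \cite[Proposition 7.3.2.6]{HA}, it has a right adjoint relative to $\del$.
By assumption, this right adjoint preserves coCartesian edges over final maps.
We obtain a right adjoint to $\Fun_R(|C'|,N)\to\Fun_R(|C|,N)$. It is computed
degreewise, so it commutes with maps $N\to N'$ and with evaluation at $[0]$.
We conclude by Remark \ref{1re:adjoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2th:oriented}]
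Replacing $B$ and $E$ by their base changes to $R$, we may assume $A=R$.

(1) In simplicial $R$-algebras, form
$C=B\sqcup_E(\Delta^1\cdot E)\sqcup_ER$, with $B$ attached at the vertex $0$
and $R$ at the vertex $1$. Then $C_n=B\otimes E^{\otimes n}$, where the
factors $E$ are indexed by the nonconstant maps $[n]\to[1]$. By Lemma
\ref{2le:monoidal}, $|C|$ is an algebra, and algebra maps $|C|\to T$ are the
same as maps of simplicial algebras $C\to T^{[\bullet]}$. These are the pairs
$(x,\tau)$.

(2) Consider first $j_0\colon R\to T_0=E\ot_ER$, with universal pair
$(x_0,\tau_0)$. Applying (1) to the algebras $T^{[n]}$, we see that the
$\infty$-category of algebra maps $T_0\to T$ is the slice over $\xi$ of the
$\infty$-category of algebra maps $E\to T$. It has a final object, compatible
with change of $T$. For $T=R$ this is a retraction $\rho$ of $j_0$ with
$\rho x_0=\xi$. For $T=T_0$ it is $j_0\rho$, and we get
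$\eta\colon\id\to j_0\rho$ with $\eta x_0=\tau_0$. Both $\eta j_0$ and
$\rho\eta$ are invertible, the latter as a map between final objects. So
$\rho$ is left adjoint to $j_0$.

Next, $\phi\colon E\ot_ER\to B\ot_ER$ is the realization of the maps
$i\otimes\id_{E^{\otimes n}}$. If $\alpha\colon[m]\to[n]$ is final, the only
map $[n]\to[1]$ whose composite with $\alpha$ is the constant map $0$ is the
constant map $0$. Hence $\alpha^*$ is the tensor product of the identity of
the first factor with a map $E^{\otimes n}\to E^{\otimes m}$, and it commutes
with $i_\sharp\otimes\id$. By Lemma \ref{2le:adjoint}, $\phi$ has a left
adjoint, and $\phi_\sharp x\simeq x_0i_\sharp$.

Therefore $j=\phi j_0$ has the left adjoint $\rho\phi_\sharp$. Since
$\tau=\phi\tau_0$, the mate of $\tau$ is the composite of equivalences
$\rho\phi_\sharp x\simeq\rho x_0i_\sharp\simeq\xi i_\sharp$. The morphism
adjoint to $\tau_e$ is this mate at $ie$, followed by $\xi$ of the counit.
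\end{proof}

\section{Two acyclic extensions}\label{3ss}

In this section, we use oriented tensor products to adjoin generic solutions
to two approximation problems. The strategy of adjoining universal solutions
one after another follows Deligne's construction of fiber functors
\cite{Del}.

\begin{proposition}\label{3pr:kunneth}
Every formalism $\cD$ on an ordinary category $\cC$ admits an acyclic map to a
K\"unneth formalism.
\end{proposition}

For $X\in\cC$, consider the map of $\cD$-modules
\[\mu\colon M=\cD(X)\otimes_{\cD(*)}\cD(-)\to N=\cD(X\times-)\]
and the object $\delta_X=\Delta_!\one\in N(X)$. Note that $\mu$ is an
equivalence at the final object $*$.

\begin{lemma}\label{3le:criterion}
Assume that $\cC$ is an ordinary category, and that $\delta_X$ lies in the
essential image of $\mu$ for every $X$. Then $\cD$ is K\"unneth.
\end{lemma}

\begin{proof}
Since $X$ is self-dual in $\Corr(\cC)$, the module $N\simeq\cD\otimes H_X$ is
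free on $\delta_X$. So a lift of $\delta_X$ gives a section $\sigma$ of $\mu$.
The module $M$ is induced from the $\cD(*)$-module $M(*)$, so that
$\sigma\mu$ is determined by its value at $*$, which is the identity. Thus
$\mu$ is an equivalence.

Now let $X\to Y$ be a morphism. As $\cC$ is an ordinary category,
$X\times_YX\to X\times X$ is a monomorphism. By base change, the restriction
of $\delta_X$ along it is $\Delta_{X/Y!}\one$. This object therefore comes
from $\cD(X)\otimes_{\cD(Y)}\cD(X)$. Applying the first paragraph to the
restriction of $\cD$ to $\cC_{/Y}$, we get
$\cD(X)\otimes_{\cD(Y)}\cD(Z)\simeq\cD(X\times_YZ)$ for all $Z\to Y$.
\end{proof}

\begin{lemma}\label{3le:box}
For every formalism $\cD$ and every $X$, there exist an acyclic map
$\cD\to\cD_1$, objects $a,b\in\cD_1(X)$, and a morphism
$a\boxtimes b\to\delta_X$ whose cofiber is killed by the left adjoint
$\cD_1\to\cD$.
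\end{lemma}

\begin{proof}
Put $H=H_X$, $E=\Sym(H\otimes H)$ and $B=\Sym(H)\otimes\Sym(H)$, with
tautological objects $e\in E(X\times X)$ and $a,b\in B(X)$. Define
$i\colon E\to B$ by $e\mapsto a\boxtimes b$, and $\xi\colon E\to\cD$ by
$e\mapsto\delta_X$. In $\cV$, the map $i$ is the colimit of the fold maps
\[\bigoplus_{\mathrm{Bij}(S,S')}H^{\otimes S}\otimes H^{\otimes S'}\to
H^{\otimes S}\otimes H^{\otimes S'}\]
over the groupoid of pairs $(S,S')$ of finite sets. The fold map of a finite
sum has the diagonal as a left adjoint. Hence $i$ has a left adjoint. The fold
maps are equivalences for $\#S=\#S'\le1$, so the counit is invertible at
$\one$ and at $e$. By Theorem \ref{2th:oriented}, $\cD_1=B\ot_E\cD$ and
$\tau_e$ have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{3pr:kunneth}]
The condition on $\delta_X$ in Lemma \ref{3le:criterion} persists along maps
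of formalisms. By Lemma \ref{1le:acyclic} (1), it suffices to achieve it for a
single $X$.

An object $c\in\cD(X\times X)$ acts on $N'(X)$, naturally in the $\cD$-module
$N'$, by $m*c=\mathrm{pr}_{2!}(\mathrm{pr}_1^*m\otimes c)$. The object
$\delta_X$ acts as the identity. The object $a\boxtimes b$ acts as
$\beta\alpha$, where $\alpha\colon N'(X)\to N'(*)$ is tensoring with $a$
followed by $!$-pushforward, and $\beta=-\boxtimes b$.

Iterating Lemma \ref{3le:box}, we get $\cD=\cD_0\to\cD_1\to\cdots$ and
morphisms $a_n\boxtimes b_n\to\delta_X$ in $\cD_n$, with cofibers $c_n$. Let
$\cD_\omega$ be the colimit and $r\colon\cD_\omega\to\cD$ the left adjoint.
Put $z_0=\delta_X$, $z_n=z_{n-1}*c_n$, and $z=\colim_nz_n$, with transition
maps induced by $\delta_X\to c_n$. The left adjoint $\cD_n\to\cD_{n-1}$ is
linear and kills $c_n$. So $r(d\boxtimes z_n)=0$ for every object $d$ of
$\cD_{n-1}$. Since the $\cD_n$ generate $\cD_\omega$ under colimits,
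$r(d\boxtimes z)=0$ for all $d$. By Lemma \ref{1le:acyclic} (2), the map
$\cD\to\cD_\omega/z$ is acyclic.

We now form $\mu\colon M\to N$ for $\cD_\omega/z$. We construct
$0=k_0\to k_1\to\cdots$ in $M(X)$, with compatible maps $\mu k_n\to\delta_X$
whose cofibers form the sequence $(z_n)$. Suppose $k_{n-1}$ is given, and let
$\alpha,\beta$ be associated with $a_n,b_n$. Since $\mu$ is an equivalence at
$*$, the morphism $\alpha\mu k_{n-1}\to\alpha\delta_X$ lifts to a morphism
$\alpha k_{n-1}\to m$ in $M(*)$. Put
\[k_n=k_{n-1}\sqcup_{\beta\alpha k_{n-1}}\beta m.\]
The transformation $\beta\alpha\to\id$ gives a map $\mu k_n\to\delta_X$. Its
cofiber is the cofiber of $\beta\alpha z_{n-1}\to z_{n-1}$, which is $z_n$. As
$z=0$, we obtain $\mu(\colim_nk_n)\simeq\delta_X$.
\end{proof}

The second extension supplies the families of ultrafilters described in the
introduction.

\begin{theorem}\label{3th:rigid}
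For every $2$-ring $\cB$, there exist a rigid $2$-ring $\cR$, an exact
accessible symmetric monoidal functor $F\colon\cB\to\cR$, and a localization
$L\colon\cR\to\cB^\dagger$ such that $LF$ is an acyclic map of $2$-rings.
\end{theorem}

Let $\Br$ be the oriented Brauer category without loops. Its objects are
finite sets whose elements carry signs. A morphism $S\to S'$ is a perfect
matching of $S\sqcup S'$ in which pairs inside $S$ (\emph{caps}) and pairs
inside $S'$ (\emph{cups}) have opposite signs, and the other pairs have equal
signs. One composes by concatenating and discarding closed loops. The category
$\Br$ is symmetric monoidal under disjoint union, and the cup
$\emptyset\to\{-,+\}$ exhibits $-$ and $+$ as dual objects. Let
$\Up\subseteq\Br$ be the subcategory of morphisms without caps.

\begin{lemma}\label{3le:free}
The symmetric monoidal $\infty$-category $\Up$ is freely generated by two
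objects $-,+$ and a morphism $\one\to(-)\otimes(+)$.
\end{lemma}

\begin{proof}
The Rezk nerve embeds symmetric monoidal $\infty$-categories fully faithfully
in simplicial $E_\infty$-monoids. Consider the simplicial $E_\infty$-monoid
freely generated by two vertices and an edge from the unit to their product.
In degree $n$ it is free on the two vertices and the $n$ nonconstant maps
$[n]\to[1]$. On the other hand, a chain $S_0\to\dots\to S_n$ in $\Up$ is
uniquely a disjoint union of connected chains. A connected chain is a constant
strand of either sign, or a cup created at one of the $n$ steps, and it has no
nontrivial automorphisms. So the natural map to the Rezk nerve of $\Up$ is an
equivalence.
\end{proof}

\begin{lemma}\label{3le:step}
Let $\cB\in\CAlg(\PR_\kappa)$, and let $t\colon\one\to M\otimes N$ be a
morphism with $M,N$ $\kappa$-compact. There exist an acyclic map
$\cB\to\cB_1$ in $\CAlg(\PR_\kappa)$, a dualizable object $V\in\cB_1$, and a
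morphism $v\colon V\to N$, such that $t$ lifts to $M\otimes V$ and the left
adjoint $\cB_1\to\cB$ kills the cofiber of $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{3le:free}, $t$ defines $\xi\colon\cP(\Up)\to\cB$ with
$\xi(-)=M$ and $\xi(+)=N$. Let $i\colon\cP(\Up)\to\cP(\Br)$ be left Kan
extension. Every morphism $S\to S'$ of $\Br$ factors uniquely as
$S\to S_m\to S'$, where $m$ is its set of caps, $S_m\subseteq S$ is the
complement of the caps, and the second morphism lies in $\Up$. Composition
with a morphism of $\Up$ does not change $m$. The formula for Kan extensions
therefore gives
\[(iG)(S)\simeq\bigoplus_mG(S_m),\]
where $m$ runs over the finitely many sets of disjoint caps in $S$. So $i$
preserves limits, and it has a left adjoint with
$i_\sharp(S)=\bigoplus_mS_m$. If $S$ is empty or a point, only $m=\emptyset$
occurs, and the counit at $S$ is invertible.

Put $\cB_1=\cP(\Br)\ot_{\cP(\Up)}\cB$, $V=x(+)$ and $v=\tau_+$. Naturality of
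$\tau$ with respect to the cup says that $t$ is the composite of the
coevaluation of $V$ and $\tau_-\otimes v$. Theorem \ref{2th:oriented} gives
acyclicity and the assertion on the cofiber. Finally, the construction of
$\cB_1$ in that theorem takes place in $\PR_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3th:rigid}]
Choose $\kappa$ with $\cB\in\CAlg(\PR_\kappa)$. We define
$(\cB_\alpha)_{\alpha\le\kappa}$, starting from $\cB_0=\cB$ and taking
colimits at limit ordinals. To pass from $\cB_\alpha$ to $\cB_{\alpha+1}$,
apply Lemma \ref{3le:step} successively to all triples $(M,N,t)$ in
$\cB_\alpha$ with $M,N$ $\kappa$-compact, up to equivalence. All transition
maps are acyclic, and we regard them as inclusions. Put $\cB'=\cB_\kappa$, and
let $r\colon\cB'\to\cB$ be the left adjoint.

Every $\kappa$-compact object of $\cB'$ is a $\kappa$-compact object of some
$\cB_\alpha$ with $\alpha<\kappa$. Also, every morphism $\one\to M\otimes N$
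in $\cB'$ comes from $\kappa$-compact objects over $M$ and $N$. So it lifts to
$M\otimes V$ for some dualizable $V\to N$.

Let $\cS\subseteq\cB'$ be the small stable subcategory of dualizable objects.
Put $\cR=\Ind(\cS)$, and let $\pi\colon\cR\to\cB'$ be the natural map. Its
right adjoint $G$ is lax symmetric monoidal, preserves $\kappa$-filtered
colimits, and is given by the filtered colimit
\[GN=\colim_{V\in\cS_{/N}}V.\]
We write $N/V$ for the cofiber of $V\to N$. If $V_1\to N/V$ is a morphism with
$V_1$ dualizable, then $V'=N\times_{N/V}V_1$ is an object of $\cS_{/N}$ under
$V$, and $N/V'$ is the cofiber of $V_1\to N/V$.

We claim that $G$ is symmetric monoidal. Clearly $G\one=\one$. For dualizable
$V$ we have $GM\otimes V\simeq G(M\otimes V)$. So the cofiber of
$GM\otimes GN\to G(M\otimes N)$ is $\colim_VG(M\otimes N/V)$. A morphism to it
from $W\in\cS$ is represented by a morphism
$\one\to(W^\vee\otimes M)\otimes N/V$. This lifts to
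$W^\vee\otimes M\otimes V_1$ for some dualizable $V_1\to N/V$, and hence
vanishes at the stage $V'$. The claim follows.

Let $z_N=\colim_VN/V$ be the cofiber of the counit $\pi GN\to N$. We claim
that $r(b\otimes z_N)=0$ for $\kappa$-compact $b$ and $N$, and hence for all
$b$. Given $V\in\cS_{/N}$, choose $\alpha<\kappa$ such that $\cB_\alpha$
contains $b$, $N$ and $V$. The triple $(0,N/V,0)$ is treated in one of the
steps between $\cB_\alpha$ and $\cB_{\alpha+1}$. This step produces $V'$ under
$V$ such that its left adjoint kills $N/V'$, and so also $b\otimes N/V'$ by
linearity. Thus every term of the filtered diagram
$V\mapsto r(b\otimes N/V)$ maps to a term that is zero, which proves the
claim.

Let $q\colon\cB'\to\cB^\dagger$ be the quotient by the $z_N$ with $N$
$\kappa$-compact. By Lemma \ref{1le:acyclic} (2), $\cB\to\cB^\dagger$ is
acyclic. Since $G$ preserves $\kappa$-filtered colimits, the monoidal
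transformation $q\pi G\to q$ is an equivalence. Put $F=G|_\cB$ and $L=q\pi$.
Then $LF\simeq q|_\cB$. If $q_*$ denotes the fully faithful right adjoint of
$q$, the counit of $L$ is the composite of equivalences
$q\pi Gq_*\to qq_*\to\id$. So $L$ is a localization.
\end{proof}

\section{Local compactification}\label{4ss}

In this section, we show that the limits of a family of ultrafilters form an
\'etale object, and we deduce Theorem \ref{0th:nagata}.

\begin{construction}
Let $F\colon\cZ\to\cR$ be an exact accessible symmetric monoidal functor
between $2$-rings. For an $\cR$-algebra $\cT$, we still write $F$ for the
composite $\cZ\to\cT$, and we put
\[\Gl(\cT)=\cZ\times_\cT\cT^{[1]}=\{(z\in\cZ,\ t\in\cT,\ t\to Fz)\}.\]
This is an accessible stable symmetric monoidal $\infty$-category, in which
colimits and tensor products are computed on the components $z$ and $t$. So it
is a $2$-ring, and the projections to $\cZ$ and $\cT$ are jointly conservative
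maps of $2$-rings.
\end{construction}

One should think of $\Gl(\cT)$ as a space with open part $\cZ$ and closed part
$\cT$. The next result is a valuative criterion.

\begin{proposition}\label{4pr:limits}
Consider a commutative square of $2$-rings
\[\xymatrix{\cA\ar[r]\ar[d]&\Gl(\cR)\ar[d]\\ \cB\ar[r]^s&\cZ.}\]
For an $\cR$-algebra $\cT$, let $\Lambda(\cT)$ be the space of $\cA$-algebra
maps $\cB\to\Gl(\cT)$ lifting $s$.
\begin{enumerate}
\item If $\cB$ is dualizable over $\cA$, then $\Lambda$ is corepresented by an
$\cR$-algebra $\cU$, and $\cR\to\cU$ has an $\cR$-linear left adjoint.
\item If $\cA\to\cB$ is locally compact, then $\cR\to\cU$ is \'etale.
\end{enumerate}
\end{proposition}

We use the following facts about enriched $\infty$-categories. Every
$\cA$-module is enriched over $\cA$, the object of morphisms from $m$ to $n$
representing $a\mapsto\Map(a\otimes m,n)$. The module $\cP_\cA(J)$ of enriched
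presheaves is the free $\cA$-module on a small enriched $\infty$-category $J$
(Heine and Hinich; see \cite[Theorem 1.3]{R1}), and the functor $\cP_\cA$ is
symmetric monoidal \cite{RZ}. So if $J$ is symmetric monoidal, $\cA$-algebra
maps out of $\cP_\cA(J)$ are the same as symmetric monoidal enriched functors
out of $J$. Finally, let $\cB^\kappa\subseteq\cB$ be the full enriched
subcategory of $\kappa$-compact objects. For large $\kappa$, the map
$\cP_\cA(\cB^\kappa)\to\cB$ is a localization, and it has an $\cA$-linear left
adjoint if $\cB$ is dualizable \cite[Corollary 1.7, Theorem 1.49]{R1}.

\begin{proof}[Proof of Proposition \ref{4pr:limits}]
(1) We first describe $\Gl(\cT)$ as an enriched $\infty$-category. For
$w_k=(z_k,t_k,t_k\to Fz_k)$ and $a\in\cA$, we have
\begin{equation}\label{4eq:map}
\Map(a\otimes w_1,w_2)\simeq\Map(a\otimes t_1,t_2)
\times_{\Map(a\otimes t_1,Fz_2)}\Map(a\otimes z_1,z_2).
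\end{equation}
Let $\cZ'\subseteq\Gl(\cT)$ be the full enriched subcategory on which
$t\to Fz$ is invertible. It contains the unit and is stable under tensor
products, because $F$ is symmetric monoidal. By \eqref{4eq:map}, the
projection $\cZ'\to\cZ$ is an enriched equivalence. This promotes
$F\colon\cZ\simeq\cZ'\to\cT$ to a symmetric monoidal enriched functor,
compatibly with change of $\cT$.

Let $\cY\subseteq\Gl(\cT)^{[1]}$ be the full enriched subcategory of arrows
$w\to w'$ with $w'\in\cZ'$ that become invertible in $\cZ$. We have symmetric
monoidal enriched functors
\begin{equation}\label{4eq:zigzag}
\Gl(\cT)\leftarrow\cY\to\cZ'\times_\cT\cT^{[1]}.
\end{equation}
The first takes the source of an arrow. The second takes its target and its
image in $\cT$. Both are essentially surjective. In each of the three enriched
$\infty$-categories, the space of maps from $a$ to an object of morphisms is
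the right hand side of \eqref{4eq:map}. So both functors are equivalences.

Put $\cE=\cP_\cA(\cB^\kappa)$ for large $\kappa$, and let
$i\colon\cE\to\cB$ be the localization. The enriched functor $Fs$ defines an
$\cA$-algebra map $\xi\colon\cE\to\cR$. By \eqref{4eq:zigzag}, an
$\cA$-algebra map $\cE\to\Gl(\cT)$ lifting $si$ is the same as an
$\cA$-algebra map $y\colon\cE\to\cT$ together with a transformation $y\to\xi$.
By joint conservativity of the projections, it kills the kernel of $i$ if and
only if $y$ does. Hence $\Lambda$ is corepresented by $\cU=\cB\ot_\cE\cR$, and
Theorem \ref{2th:oriented} (2) applies.

(2) Put $\cR_1=\cU\otimes_\cR\cU$. The two tautological points of
$\Lambda(\cR_1)$ define a commutative square
\[\xymatrix{\cB\otimes_\cA\cB\ar[r]\ar[d]&\Gl(\cR_1)\ar[d]\\ \cB\ar[r]^s&\cZ.}\]
For an $\cR_1$-algebra $\cT$, the space of lifts for this square is the space
of paths between the two given points of $\Lambda(\cT)$. It is corepresented
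by the multiplication $\cR_1\to\cU$. So the diagonal of $\cR\to\cU$ is
obtained by the same construction from the diagonal of $\cA\to\cB$. By
induction, (1) applies to all iterated diagonals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0th:nagata}]
Put $\cB=\cO(X)$, and choose $F\colon\cB\to\cR$ and
$L\colon\cR\to\cB^\dagger$ as in Theorem \ref{3th:rigid}. Define $K$ by
$\cO(K)=\cR$, and form $\Gl$ with $\cZ=\cB$. We have an exact symmetric
monoidal functor
\[\sigma\colon\cB\to\Gl(\cR),\qquad b\mapsto(b,Fb,\id).\]
Compose it with $\cO(K')\to\cB$, restrict to compact objects, and extend by
filtered colimits. This gives a map of $2$-rings
$\theta\colon\cO(K')\to\Gl(\cR)$. Its first component is the given map to
$\cB$, and its second component defines a morphism $K\to K'$. Put
$K_Y=K\times_{K'}Y$. The projection $K_Y\to Y$ is proper by Lemma
\ref{1le:geometry}.

Both components of $\cO(K')\to\Gl(\cO(K_Y))$ kill the kernel of
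$\cO(K')\to\cO(Y)$. So this map factors through $\cO(Y)$. We apply Proposition
\ref{4pr:limits} over $\cO(K_Y)$, with $\cA=\cO(Y)$ and $s=\id_\cB$. It gives
an \'etale morphism $j\colon U\to K_Y$. The second component of the universal
lift $\cB\to\Gl(\cO(U))$ is a morphism $u\colon U\to X$ over $Y$.

It remains to split $u$. The composite
$\sigma'\colon\cB\xrightarrow{\sigma}\Gl(\cR)\to\Gl(\cB^\dagger)$ has
components $\id$ and $LF$, so it is a map of $2$-rings. Its restriction to
$\cO(K')$ agrees with the map induced by $\theta$ on compact objects, and
hence everywhere. In particular $\cO(K')\to\cR\to\cB^\dagger$ factors through
$\cO(Y)$. So $\cB^\dagger$ is an $\cO(K_Y)$-algebra, and $\sigma'$ is a point
of $\Lambda(\cB^\dagger)$. This point is a map of $\cB$-algebras
$\cO(U)\to\cB^\dagger$. Composing it with the $\cB$-linear left adjoint of the
acyclic map $LF$, we get a linear retraction of $u^*$.
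\end{proof}

\section{Gluing and descent}\label{5ss}

In this section, we build a glued formalism from \'etale objects over rigid
ones, and we prove Theorems \ref{0th:kunneth} and \ref{0th:main}.

We use \cite[Theorem 3.4.11]{HM} for the trivial topology. It says that a
formalism $\bD$ on a small $\infty$-category $\bC$ extends to $\PSh(\bC)$,
with $f_!$ defined for an admissible class of \emph{$!$-able} morphisms that
contains the morphisms of $\bC$, in such a way that the following hold.
\begin{enumerate}
\item[(a)] The functor $\bD^*$ carries colimits of presheaves to limits.
\item[(b)] A morphism is $!$-able if its pullback to every representable
presheaf is $!$-able.
\item[(c)] A morphism $g$ is $!$-able if $gu$ is $!$-able for some universal
$!$-cover $u$.
\end{enumerate}
Here a $!$-able morphism $u\colon T\to Z$ is a \emph{universal $!$-cover} if
$\bD(Z)$ is the colimit in $\PR$ of the $\bD(T^{\bullet+1}_Z)$ along the
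$!$-pushforwards, and the same holds after every base change.

Let $\cD$ and $\cC$ be as in Theorem \ref{0th:kunneth}. Define $S\in\cG$ by
$\cO(S)=\cD(*)$, and choose an embedding $S\to S_0$ with $S_0$ rigid. We
regard $\cD^*$ as a left exact functor $\cC\to\cG_{/S}$. For $K\to S_0$, we
write $K_S=K\times_{S_0}S$.

\begin{construction}
Choose a small subcategory $\cG_0\subseteq\cG_{/S_0}$, not necessarily full,
with the following properties. It has finite limits, preserved by the
inclusion. It contains the image of $\cC$. Whenever it contains a rigid $K'$
and a locally compact morphism $X\to K'_S$, it contains a morphism $K\to K'$
and a square as in Theorem \ref{0th:nagata}. Such a subcategory is obtained as
a countable increasing union, whose $n$-th term is a small full subcategory of
$(\CAlg(\PR_{\kappa_n})^\op)_{/S_0}$ stable under finite limits.

Let $\bC\subseteq\Fun([1],\cG_0)$ be the full subcategory of arrows
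$T=(U\to K)$ such that $K$ is rigid and the arrow factors through an \'etale
morphism $U\to K_S$. It is stable under finite limits by Lemma
\ref{1le:geometry}. Let $I$ be the class of morphisms that are equivalences on
$K$, and let $P$ be the class of Cartesian squares. Both are admissible, and
$I\cap P$ consists of the equivalences. Every morphism factors as
\[(U\to K)\to(U'\times_{K'}K\to K)\to(U'\to K'),\]
with the first arrow in $I$ and the second in $P$.

Put $\bD^*(U\to K)=\cO(U)$. This functor carries Cartesian squares to pushouts
of $2$-rings. By Lemma \ref{1le:geometry}, the morphism $U\to U'$ is \'etale
for arrows in $I$ and proper for arrows in $P$. So the required linear
adjoints exist and satisfy base change. Along a Cartesian square they are of
the form $j_\sharp\otimes\id$ and $\id\otimes p_*$, and hence commute. We let
$\bD$ be the resulting glued formalism.

Finally, let $h\colon\cG_0\to\PSh(\bC)$ be given by
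$(hW)(U\to K)=\Map_{\cG_0}(U,W)$. It is left exact, and $hS$ is a final object
because $S\to S_0$ is a monomorphism. By (a), a map of presheaves $Z\to hW$
induces a natural map of $2$-rings $\cO(W)\to\bD(Z)$.
\end{construction}

\begin{proposition}\label{5pr:descent}
Let $f\colon W\to W'$ be a truncated locally compact morphism of $\cG_0$.
\begin{enumerate}
\item For every $T'=(U'\to K')$ in $\bC$ and every map $T'\to hW'$, the map
$\cO(U'\times_{W'}W)\to\bD(T'\times_{hW'}hW)$ is an equivalence.
\item The morphism $hf$ is $!$-able.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on the truncation level, the case of an equivalence
being clear. By base change and (b), we may assume $W'=U'$. We put
$Z=T'\times_{hU'}hW$, and we must show that $\cO(W)\simeq\bD(Z)$ and that
$Z\to T'$ is $!$-able.

The composite $W\to U'\to K'_S$ is locally compact. By the choice of $\cG_0$,
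there is a morphism $T=(U\to K)\to T'$ in $\bC$ such that $U\to U'$ factors
through a split cover $U\to W$. This defines $u\colon T\to Z$.

(1) Let $T_k=(U_k\to K_k)$, $1\le k\le m$, be objects of $\bC$ with maps to
$Z$, where $m\ge1$. Then
\[T_1\times_Z\dots\times_ZT_m\simeq
(T_1\times_{T'}\dots\times_{T'}T_m)\times_{h(W^m_{U'})}hW.\]
The diagonal $W\to W^m_{U'}$ is a composite of pullbacks of the diagonal of
$f$. So the induction hypothesis gives
\begin{equation}\label{5eq:cech}
\cO(U_1\times_W\dots\times_WU_m)\simeq\bD(T_1\times_Z\dots\times_ZT_m).
\end{equation}
By \eqref{5eq:cech} and Lemma \ref{1le:geometry} (4), we have
$\bD(T_1)\simeq\lim_\del\bD(T_1\times_ZT^{\bullet+1}_Z)$ for every
representable $T_1\to Z$. Taking the limit over $T_1$ by means of (a), and
using the same two facts again, we obtain
\[\bD(Z)\simeq\lim_\del\bD(T^{\bullet+1}_Z)\simeq
\lim_\del\cO(U^{\bullet+1}_W)\simeq\cO(W).\]

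(2) The morphism $u$ is the composite $T\to T\times_{T'}Z\to Z$. The first
arrow is a pullback of the diagonal of $hf$, and the second is a pullback of
$T\to T'$. So $u$ is $!$-able by the induction hypothesis. By (c), it remains
to show that $u$ is a universal $!$-cover.

By (1) and \eqref{5eq:cech}, the functor $u^*$ has a $\bD(Z)$-linear
retraction $r$, and $\bD(T\times_ZT)\simeq\bD(T)\otimes_{\bD(Z)}\bD(T)$. Let
$\Delta$ be the diagonal of $u$, and put
$\nu=(r\otimes\id)(\Delta_!\one)\in\bD(T)$. Then
\[u_!\nu\simeq r(\id\otimes u_!)\Delta_!\one\simeq
r\,\mathrm{pr}_{1!}\Delta_!\one\simeq r(\one)\simeq\one.\]
Consider the augmented simplicial objects $\bD(T^{\bullet+1}_Z)$ and
$\bD(T\times_ZT^{\bullet+1}_Z)$, formed with $!$-pushforwards. External
product with $\nu$ over $Z$ maps the first to the second, and $!$-pushforward
along the projection maps the second to the first. The composite is external
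product with $u_!\nu$, which is the identity. The second object is split, so
the first is a colimit diagram. The relation $u_!\nu\simeq\one$ is stable
under base change, so the same argument applies to every pullback of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0th:kunneth}]
We still write $h$ for the left exact composite $\cC\to\cG_0\to\PSh(\bC)$. By
Lemma \ref{1le:geometry} (2), Proposition \ref{5pr:descent} applies to the
image of every morphism of $\cC$. By its second part, $\bD\circ h$ is a
formalism on $\cC$. By its first part, with $W'=S$ and $T'$ final, we have
$\cD^*\simeq(\bD\circ h)^*$. We conclude by Lemma \ref{5le:unique} below.
\end{proof}

\begin{lemma}\label{5le:unique}
Assume that every morphism of $\cC$ is truncated. Two K\"unneth formalisms
$\cD_1,\cD_2$ on $\cC$ with the same underlying functor $\cD^*$ are
equivalent.
\end{lemma}

\begin{proof}
Let $\mathbb S$ be the symmetric monoidal $(\infty,2)$-category of iterated
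spans in $\cC$. Its $\infty$-category of morphisms from $*$ to $X$ is
$\Corr(\cC_{/X})$. By \cite[Theorem B]{CLL}, applied with $I=P=E=\cC$, a lax
symmetric monoidal $2$-functor out of $\mathbb S$ is determined up to
equivalence by its restriction to $\cC^\op$.

For large $\kappa$, we regard $\cD_k$ as a symmetric monoidal functor from
$\Corr(\cC)$ to the presentably symmetric monoidal $\infty$-category
$\cW=\Mod_{\cD^*(*)}(\PR_\kappa)$. Put $\cM_X=\PSh(\Corr(\cC_{/X}))$. Then
\[\cK_k(X)=\cM_X\otimes_{\cM_*,\cD_k}\cW\]
defines a lax symmetric monoidal $2$-functor from $\mathbb S$ to presentable
$\cW$-modules, which preserves the unit. The symmetric monoidal functor that
it induces on endomorphisms of the unit is $\cD_k\colon\Corr(\cC)\to\cW$. So
it suffices to identify the restriction of $\cK_k$ to $\cC^\op$ with the
diagram of $\cW$-algebras $X\mapsto\Mod_{\cD^*(X)}(\cW)$.

Let $p\colon X\to*$. The functor $p^*\colon\cW\to\cK_k(X)$ has a linear right
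adjoint $p_*$, coming from an adjunction in $\mathbb S$. The symmetric
monoidal functors $(\cC_{/X})^\op\to\cK_k(X)$, $Z\mapsto[Z]$, are natural in
$X$ and commute with the right adjoints $p_*$. Hence $p_*[Z]\simeq\cD^*(Z)$ as
commutative algebras, naturally in $Z$ and $X$. Taking $Z=X$, we get a natural
map of $\cW$-algebras $\Phi\colon\Mod_{\cD^*(X)}(\cW)\to\cK_k(X)$. It is fully
faithful because $p_*$ is linear.

The objects $[Z]$ are self-dual and generate $\cK_k(X)$ as a $\cW$-module. So
the functors $p_*([Z']\otimes-)$ are jointly conservative. They carry the
counit $\Phi(p_*[Z])\to[Z]$ to the K\"unneth maps
\[\cD^*(Z')\otimes_{\cD^*(X)}\cD^*(Z)\to\cD^*(Z'\times_XZ),\]
which are equivalences. Thus every $[Z]$ lies in the essential image of
$\Phi$, and $\Phi$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0th:main}]
By Proposition \ref{3pr:kunneth}, there is an acyclic map $\cD\to\cD_1$ with
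$\cD_1$ K\"unneth. By Theorem \ref{3th:rigid}, there is an acyclic map
$\cD_1(*)\to\cA$ to a localization of a rigid $2$-ring. The formalism
$\cD'=\cD_1\otimes_{\cD_1(*)}\cA$ is K\"unneth and has $\cD'(*)=\cA$. It is
obtained by gluing and descent by Theorem \ref{0th:kunneth}.

The map $\iota\colon\cD\to\cD'$ is acyclic, and hence objectwise fully
faithful. As a map of formalisms, it commutes with $f^*$, $f_!$ and $\otimes$.
Its left adjoint is a map of $\cD$-modules, so it commutes with $f^*$, with
$f_!$, and with tensoring by objects of $\cD$. Passing to right adjoints, we
see that $\iota$ commutes with $f_*$, $f^!$ and internal Hom.
\end{proof}

\section{A formalism that is not glued}\label{6ss}

In this section, we show that gluing alone does not suffice in Theorem
\ref{0th:main}. Let $k$ be an algebraically closed field, and let
$\Lambda=\mathbb F_\ell$ with $\ell$ invertible in $k$. Let $\cC$ be the
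category of $k$-schemes of finite type, not necessarily separated, and let
$\cD(X)=\cD(X_{\text{\'et}},\Lambda)$ be the \'etale formalism \cite{LZ1}.

\begin{proposition}\label{6pr:sharp}
Let $\bD$ be a glued formalism on $\bC$, and let $h\colon\cC\to\bC$ be left
exact. Then there is no objectwise fully faithful morphism
$\cD\to\bD\circ h$.
\end{proposition}

\begin{proof}
Suppose that there is one. We omit $h$ from the notation. Let $X$ be obtained
by gluing $\mathbb A^1$ to the union of the two coordinate axes in
$\mathbb A^2$, by identifying $\mathbb G_m\subseteq\mathbb A^1$ with the first
punctured axis. Let $o$ be the origin of $\mathbb A^1$ and $o'$ the node. The
line and the first axis define a morphism $\mathbb A^1\to X\times X$. It lands
in the diagonal over $\mathbb G_m$, and it carries $0$ to $(o,o')$.

Let $f\colon X\to*$, and put $\omega=f^!\Lambda$. Its stalks are
$\omega_o\simeq\Lambda[2]$ and
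$\omega_{o'}\simeq\Lambda^2[2]\oplus\Lambda[1]$. The constant sheaf on $X$ is
universally locally acyclic over $k$. Equivalently, it has an adjoint in the
$2$-category of kernels; this condition is Zariski local on $X$ (see
\cite{LuZ,HS} and \cite[Sections 4.4, 4.5]{HM}). In any formalism such an
adjoint is $f^!\one$, and morphisms of formalisms preserve adjunctions of
kernels. So we have $\omega\simeq f^!\one$ in $\bD$ as well.

Factor $f$ in $\bC$ as a morphism $X\to\overline X$ in $I$ followed by a
morphism in $P$, and put $W=X\times_{\overline X}X$. The projections
$w_1,w_2\colon W\to X$ lie in $I$, so that $w_1^!\simeq w_1^*$ and
$w_2^!\simeq w_2^*$. Since $fw_1=fw_2$, we get
$w_1^*\omega\simeq w_2^*\omega$. On the fiber $W_0$ of $W\to X\times X$ at
$(o,o')$, this gives $\one\simeq\one\oplus\one\oplus\one[-1]$. The commutative
ring $\pi_0\End(\one)$ then contains its own ring of $2\times2$ matrices as a
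corner, and so it is zero. Thus $\bD(W_0)=0$.

The morphism $W\to X\times X$ is a pullback of the diagonal of $\overline X$,
so it lies in $P$. Let $g$ be its pullback to $\mathbb A^1$. Let
$i\colon\{0\}\to\mathbb A^1$ and $j\colon\mathbb G_m\to\mathbb A^1$ be the
inclusions. By base change, $i^*g_*\one=0$. Tensoring the triangle
$j_!\one\to\one\to i_!\one$ with $g_*\one$, we get
$g_*\one\simeq j_!j^*g_*\one$. The diagonal $X\to W$ gives a section of $g$
over $\mathbb G_m$, and hence a retraction of $\one\to j^*g_*\one$. We obtain
a morphism
\[\one\to g_*\one\simeq j_!j^*g_*\one\to j_!\one\]
that is invertible over $\mathbb G_m$. By full faithfulness, it is a nonzero
element of $H^0(\mathbb A^1,j_!\Lambda)$. But this group is zero.
\end{proof}

\end{document}
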